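\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\pf{\noindent \emph{Proof.}\ }
\def\qed{{\quad\rule{1mm}{3mm}\,}\medskip}
\newcommand{\GN}{\mathrm{GN}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\begin{document}

\title{Asymptotic Enumeration of Galled Networks Beyond All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fuchs, Yu, and Zhang (2022) found the first-order asymptotics of the number of galled networks with $n$ leaves, which has order $8^nn!(n-2)!$. We determine this number up to an additive error $\cO(C^nn!)$, which is its square root up to an exponential factor. The approximation is a convergent series of explicit integrals indexed by the odd integers $m$, where the term with index $m$ has relative size $\Theta(n^{m-1}m^{-n})$. Apart from the value of $C$, the error is best possible for formulas of this kind. The first term gives a complete asymptotic expansion with explicit rational coefficients. We show that this expansion diverges and that its best truncation has relative error $\Theta(\sqrt{n}\,2^{-n})$. We also prove that the counting sequence satisfies no linear recurrence with polynomial coefficients.
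\end{abstract}

\section{Introduction and Results}\label{intro}

{\it Phylogenetic networks} describe evolutionary histories in which lineages can merge as well as split. Counting the networks in a class is the first step towards understanding its typical members, and many classes have been studied from this point of view; see, e.g., \cite{ChFu,FuYuZh,GuRaZh,MaSt,DiSeWe}. In this paper, we ask how precisely {\it galled networks} can be counted.

We recall the definitions. A (rooted, binary) phylogenetic network with $n$ leaves is a directed acyclic graph without parallel edges in which the pair (indegree, outdegree) equals
\begin{itemize}
\item[(a)] $(0,1)$ for exactly one node, the {\it root};
\item[(b)] $(1,0)$ for exactly $n$ nodes, the {\it leaves}, which carry the labels $1,\ldots,n$;
\item[(c)] $(1,2)$ or $(2,1)$ for all other nodes, called {\it tree nodes} and {\it reticulation nodes}, respectively.
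\end{itemize}
It is {\it galled} if each reticulation node is the endpoint of two edge-disjoint paths that start at a common tree node and pass only through tree nodes. It is {\it one-component} if each reticulation node has a leaf as its child.

Let $\GN_n$ be the number of galled networks with $n$ leaves. Gunawan, Rathin, and Zhang \cite{GuRaZh} gave a method for computing this sequence, which begins with $1$, $6$, $240$, $20502$, $2868990$. Building on their work, Fuchs, Yu, and Zhang \cite{FuYuZh} proved that
\begin{equation}\label{fyz}
\GN_n\sim\frac{\sqrt{2e\sqrt[4]{e}}}{4}n^{-1}\left(\frac{8}{e^2}\right)^nn^{2n}.
\end{equation}
Later papers counted galled networks with a fixed number of reticulation nodes \cite{ChFu} or with $o(\sqrt n)$ of them \cite{FuYu}, and Zhang \cite{Zh} recently found closed formulas for one-component networks. For the related class of tree-child networks, Maci\'a and Stufler \cite{MaSt} have obtained an expansion to every fixed order. For $\GN_n$, however, we are not aware of any published refinement of (\ref{fyz}).

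Our starting point is an explicit equation for the divergent series $\hat G(z):=\sum_{n\geq1}\GN_nz^n/n!$. Throughout, hats indicate formal series that will later be replaced by functions, and $(t)_j$ is the rising factorial. Set
\[
\hat\varphi(u):=\sum_{j\geq0}\frac{(-1/2)_{2j}}{4^jj!}u^j=1-\frac{u}{16}-\frac{15u^2}{512}-\cdots,\qquad \hat\psi(u):=-16\hat\varphi'(-u),
\]
and
\[
a=a(x,y):=\sqrt{1-2y}+2y-2x,\qquad \hat F(x,y):=1-\sqrt a\,\hat\varphi(8y/a^2).
\]

\begin{pro}\label{func-eq}
We have $\hat G(z)=\hat F(z,\hat G(z))$.
\end{pro}

With $\hat G=\hat G(z)$ and $a=a(z,\hat G)$, define rational numbers $c_k$ by
\begin{equation}\label{def-A}
\hat A(z):=\frac{\hat G}{z}\cdot\frac{\hat\psi(8\hat G/a^2)}{a^{3/2}\big(1-\hat F_y(z,\hat G)\big)}\exp\left(\frac1{8z}-\frac{a^2}{8\hat G}-\frac58\right)=\sum_{k\geq0}c_k(8z)^k.
\end{equation}
The argument of the exponential is a power series without constant term, and
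\[
c_0=1,\qquad c_1=\frac{27}{64},\qquad c_2=\frac{30765}{8192},\qquad c_3=\frac{13382551}{1572864}.
\]
We also set $\kappa:=\sqrt2\,e^{5/8}$. Our first result extends (\ref{fyz}) to all orders.

\begin{thm}\label{thm-exp}
For every fixed $K\geq0$, as $n\rightarrow\infty$,
\[
\GN_n=\frac{\kappa}{8\pi}8^nn!\left(\sum_{k<K}c_k(n-2-k)!+\cO\big((n-2-K)!\big)\right).
\]
In particular,
\[
\GN_n=\frac{\sqrt{2e\sqrt[4]{e}}}{4}n^{-1}\left(\frac{8}{e^2}\right)^nn^{2n}\left(1+\frac{305}{192n}+\frac{462421}{73728n^2}+\cO\left(\frac1{n^3}\right)\right).
\]
\end{thm}

Our main result gives, in addition, all exponentially small corrections. Let $Z$ be a standard normal random variable and $t_+:=\max\{t,0\}$. For small $x,y>0$ and $a=a(x,y)$, set
\begin{equation}\label{def-F0H}
F_0(x,y):=1-\E\sqrt{(a-2\sqrt y\,Z)_+}\,,\qquad H(x,y):=\E\sqrt{(2\sqrt y\,Z-a)_+}\,.
\end{equation}
We will see that $y-F_0(x,y)$ has exactly one zero $y_0=y_0(x)$ in $(x/2,3x/2)$, and that this zero is simple. For $m\geq1$ and a small $r>0$, define
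\begin{equation}\label{def-I}
\rho_m(x):=\frac1{m!}\frac{\partial^{m-1}}{\partial y^{m-1}}\left(\frac{(y-y_0)H(x,y)}{y-F_0(x,y)}\right)^m\Bigg\vert_{y=y_0},\qquad I_m(n):=\frac1\pi\int_0^r\frac{\rho_m(x)}{x^{n+1}}\dd x.
\end{equation}

\begin{thm}\label{thm-main}
Fix a sufficiently small $r>0$.
\begin{itemize}
\item[(i)] For every $n\geq1$, the series $\sum_mI_m(n)$ converges absolutely and
\[
\left|\frac{\GN_n}{n!}-\big(I_1(n)-I_3(n)+I_5(n)-\cdots\big)\right|\leq\frac32r^{1-n}.
\]
\item[(ii)] For fixed $m\geq1$ and $K\geq0$, as $n\rightarrow\infty$,
\[
I_m(n)=\frac{\kappa^m}{8\pi(m-1)!}\left(\frac8m\right)^n\left(\sum_{k<K}c_{m,k}(n+m-3-k)!+\cO\big((n+m-3-K)!\big)\right).
\]
Here, the $c_{m,k}$ are the rational numbers given by (\ref{def-cmk}), with $c_{m,0}=1$ and $c_{1,k}=c_k$. Moreover, $\sum_{j\geq m}|I_j(n)|=\cO(I_m(n))$.
\end{itemize}
\end{thm}

Thus, the first integral alone gives
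\[
\GN_n=n!\,I_1(n)\left(1-\big(e^{5/4}+o(1)\big)n^23^{-n}\right),
\]
the first two have relative error $\Theta(n^45^{-n})$, and so on. The whole series has relative error at most $e^{\cO(n)}/n!$.

The remaining two results show how far these theorems can be pushed. For $0\leq K\leq n-1$, define the truncation error $R_{n,K}$ by
\[
\GN_n=\frac{\kappa}{8\pi}8^nn!\left(\sum_{k<K}c_k(n-2-k)!+(n-2)!\,R_{n,K}\right).
\]

\begin{thm}\label{thm-trunc}
\begin{itemize}
\item[(i)] As $k\rightarrow\infty$, we have $c_k=\frac{2\sqrt2}{\pi}k!\left(e^{5/8}+(-1)^ke^{-5/8}+\cO(1/k)\right)$.
\item[(ii)] For $K=n/2+\cO(1)$, as $n\rightarrow\infty$,
\[
R_{n,K}=4\sqrt{\frac n\pi}\,2^{-n}\left((n-2K-1)e^{5/8}+(-1)^Ke^{-5/8}+\cO\left(\frac1{\sqrt n}\right)\right).
\]
\item[(iii)] We have $\min_K|R_{n,K}|=\Theta(\sqrt n\,2^{-n})$.
\end{itemize}
\end{thm}

After the substitution $t=1/x$, the series in Theorem~\ref{thm-main}-(i) is the $n$-th moment of an exponentially decaying density on $[0,\infty)$. One might hope that a better density turns it into an identity. This is not the case.

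\begin{thm}\label{thm-sharp}
\begin{itemize}
\item[(i)] There is an $\varepsilon>0$ with the following property. If $\mu$ is a complex measure on $[0,\infty)$ with $\int e^{\delta t}\dd|\mu|(t)<\infty$ for some $\delta>0$, then
\[
\frac{\GN_n}{n!}-\int t^n\dd\mu(t)\quad\text{is not}\quad\cO(\varepsilon^n).
\]
\item[(ii)] The sequence $\GN_n$ satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{itemize}
\end{thm}

\begin{Rem}
\begin{itemize}
\item[(a)] The formula in \cite{Zh} for the number of one-component networks leads to a linear recurrence of order two, and Zhang asked whether $\GN_n$ has a formula of comparable simplicity. Theorem~\ref{thm-sharp}-(ii) excludes every formula that implies a linear recurrence with polynomial coefficients.
\item[(b)] Fixed-order expansions for implicitly defined divergent series were studied by Bender and Richmond \cite{BeRi} and by Borinsky \cite{Bo}, and Theorem~\ref{thm-exp} is in their spirit. The exponentially small completion of such a series was worked out for connected chord diagrams by Borinsky and Dunne \cite{BoDu}. We also borrow three ideas from exponential asymptotics: recovering coefficients from the jump across a cut \cite{BeWu}, writing remainders as Cauchy integrals \cite{BeHo}, and expanding around a real solution, as in \'Ecalle's median summation.
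\end{itemize}
\end{Rem}

The paper is organized as follows. In Section~\ref{gf}, we recall the results of \cite{GuRaZh} and prove Proposition~\ref{func-eq}. In Section~\ref{prep}, we replace the divergent series by analytic functions. Theorems~\ref{thm-exp} and~\ref{thm-main} are proved in Section~\ref{asymp}, Theorem~\ref{thm-trunc} in Section~\ref{trunc}, and Theorem~\ref{thm-sharp} in Section~\ref{sing}. Section~\ref{con} contains some open questions.

\section{The Generating Function of Galled Networks}\label{gf}

Let $N(\ell,k)$ be the number of one-component galled networks with $\ell+k$ leaves in which the children of the reticulation nodes are $k$ prescribed leaves. In particular, $N(1,0)=1$ and $N(0,1)=N(0,0)=0$. A {\it dup-tree} is a rooted binary leaf-labeled tree in which no label occurs more than twice. A {\it twin-cherry} is a pair of sibling leaves with equal labels.

\begin{pro}[Gunawan et al.\ \cite{GuRaZh}]\label{grz}
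\begin{itemize}
\item[(i)] $N(\ell,k)$ is the number of dup-trees without twin-cherries in which $\ell$ prescribed labels occur once and $k$ further prescribed labels occur twice.
\item[(ii)] We have
\[
\GN_n=\sum_{\mathcal T}\prod_v\sum_{j=0}^{\ell(v)}\binom{\ell(v)}{j}N\big(\ell(v)-j,k(v)+j\big).
\]
Here, $\mathcal T$ runs over the rooted trees with leaves $1,\ldots,n$ whose internal nodes have at least two children, $v$ runs over the internal nodes of $\mathcal T$, and $\ell(v)$ and $k(v)$ count the children of $v$ that are leaves and internal nodes, respectively.
\end{itemize}
\end{pro}

The next lemma is a generating function version of the formulas of Zhang \cite{Zh}, who applied Burnside's lemma to dup-trees in the same way. The series $T$ in its proof is a specialization of the cycle index of binary trees; see \cite{Ge}.

\begin{lmm}\label{one-comp}
We have $\displaystyle\sum_{\ell,k\geq0}N(\ell,k)\frac{x^\ell y^k}{\ell!k!}=\hat F(x,y)$.
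\end{lmm}

\pf Fix a permutation with $p$ fixed points and $j$ transpositions. Let $f(p,j)$ count the rooted binary trees on these $p+2j$ labels that are invariant under it, and set $T:=\sum f(p,j)x^py^j/(p!\,2^jj!)$. An invariant tree is a single leaf, or its two root subtrees are both invariant, or they are exchanged. In the last case, $p=0$ and each subtree contains one label from every transposition, which gives $2^{j-1}(2j-3)!!$ trees. Hence,
\[
T=x+\frac{T^2}2+\frac{1-\sqrt{1-2y}}2,
\]
that is, $T=1-\sqrt b$ with $b:=\sqrt{1-2y}-2x$.

Dup-trees with $\ell$ single and $k$ double labels are the orbits of trees with $\ell+2k$ distinct labels under the group generated by $k$ disjoint transpositions. By Burnside's lemma, their number is $2^{-k}\sum_j\binom kjf(\ell+2k-2j,j)$. Their exponential generating function is therefore
\[
\Delta(x,y)=\sum_{j\geq0}\frac{(y/2)^j}{j!}\frac{\partial^{2j}T}{\partial x^{2j}}=1-\sqrt b\,\hat\varphi(8y/b^2).
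\]
Contracting every twin-cherry to a leaf creates no new twin-cherry. So, by Proposition~\ref{grz}-(i), $\Delta(x,y)$ arises from the series in the lemma by replacing $x$ with $x+y$. That series thus equals $\Delta(x-y,y)=\hat F(x,y)$.\qed

\noindent{\it Proof of Proposition~\ref{func-eq}.} As in \cite{ChFu}, we decompose the trees in Proposition~\ref{grz}-(ii) at the root. This gives
\[
\hat G=z+\sum_{\ell+j+k\geq2}N(\ell,j+k)\frac{z^\ell}{\ell!}\frac{z^j}{j!}\frac{(\hat G-z)^k}{k!}=\sum_{\ell,k\geq0}N(\ell,k)\frac{z^\ell\hat G^k}{\ell!k!},
\]
and Lemma~\ref{one-comp} completes the proof.\qed

\section{Analytic Properties}\label{prep}

From now on, arguments of complex numbers are taken on the Riemann surface of the logarithm, with the positive axis at argument $0$ and the negative axis at argument $\pi$. We write $f\approx\hat f$ if $f$ has the asymptotic expansion $\hat f$ at $0$, uniformly in the region considered.

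For $0<\arg u<2\pi$, define
\[
\varphi(u):=\E\big(1-\sqrt{u/2}\,Z\big)^{1/2},
\]
where the outer root is the principal one. This function is analytic, and it is real on the negative axis.

\begin{lmm}\label{phi}
\begin{itemize}
\item[(i)] The function $\varphi$ extends analytically to $-\pi/2<\arg u<5\pi/2$. In every closed subsector, $\varphi\approx\hat\varphi$, and this expansion may be differentiated.
\item[(ii)] For $|\arg u|<3\pi/2$, set
\[
\psi(u):=-16\varphi'(e^{\pi i}u),\qquad\eta(u):=\frac{u}{4\sqrt2}e^{-1/u}\psi(u).
\]
Then,
\begin{equation}\label{jump}
\varphi(e^{2\pi i}u)=\varphi(u)+2i\eta(u),\qquad(|\arg u|<\pi/2).
\end{equation}
For $u>0$, we have $0<\psi(u)\leq1$ and
\begin{equation}\label{real-parts}
\varphi(u)+i\eta(u)=\E\big(1-\sqrt{u/2}\,Z\big)_+^{1/2},\qquad\eta(u)=\E\big(\sqrt{u/2}\,Z-1\big)_+^{1/2}.
\end{equation}
\end{itemize}
\end{lmm}

\pf (i) For $\re w>0$, we have $\sqrt w-1=\frac1{2\sqrt\pi}\int_0^\infty(e^{-t}-e^{-wt})t^{-3/2}\dd t$. For $u<0$, we insert $w=1-\sqrt{u/2}\,Z$ and take expectations to obtain
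\begin{equation}\label{laplace}
\varphi(u)=1+\frac1{2\sqrt\pi}\int_0^\infty e^{-t}\big(1-e^{ut^2/4}\big)t^{-3/2}\dd t.
\end{equation}
Rotating the path to $\arg t=\theta$, where $|\theta|<\pi/2$, continues $\varphi$ to $|\arg u+2\theta-\pi|<\pi/2$. These sectors cover the claimed range. On the rotated path, $\re(ut^2)\leq0$. Therefore, the Taylor remainder of $e^{ut^2/4}$ after $J$ terms is at most $|ut^2/4|^J/J!$, and termwise integration gives $\varphi\approx\hat\varphi$. The claim on derivatives follows from Cauchy's estimates.

(ii) Let $u>0$. By (\ref{laplace}),
\[
\psi(u)=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}e^{-t-ut^2/4}\dd t\in(0,1].
\]
Denote the two expectations in (\ref{real-parts}) by $P$ and $Q$. Letting the argument tend to $0$ and to $2\pi$ in the definition of $\varphi$ shows that $\varphi(u)=P-iQ$ and $\varphi(e^{2\pi i}u)=P+iQ$. The substitution $Z=\sqrt{2/u}+t\sqrt{u/2}$ gives
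\[
Q=\frac{ue^{-1/u}}{2\sqrt{2\pi}}\int_0^\infty t^{1/2}e^{-t-ut^2/4}\dd t=\eta(u).
\]
This proves (\ref{real-parts}), and (\ref{jump}) follows by analytic continuation.\qed

Next, let $z$ be small with $-\pi/4\leq\arg z\leq9\pi/4$, and let $|y-z|\leq|z|/2$. Then, $a=a(z,y)=1+\cO(z)$, so we can give $u:=8y/a^2$ an argument within $\pi/5$ of $\arg z$. Define $F(z,y):=1-\sqrt a\,\varphi(u)$. If, in addition, $\arg z\leq5\pi/4$, define
\begin{equation}\label{H}
H(z,y):=\sqrt a\,\eta(u)=\sqrt2\,y\,a^{-3/2}\psi(u)e^{-a^2/(8y)},\qquad F_0:=F-iH.
\end{equation}
By (\ref{real-parts}), this agrees with (\ref{def-F0H}) when $z$ and $y$ are positive.

\begin{lmm}\label{solve}
\begin{itemize}
\item[(i)] For small $z$ in the above sector, $y-F(z,y)$ has exactly one zero $y=G(z)$ in $|y-z|<|z|/2$, counted with multiplicity. The function $G$ is analytic, it is real on the negative axis, and $G\approx\hat G$.
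\item[(ii)] For small $x>0$, the function $y-F_0(x,y)$ likewise has exactly one zero $y_0(x)$ in $|y-x|<x/2$. It is real, and $y_0\approx\hat G$.
\end{itemize}
\end{lmm}

\pf By Lemma~\ref{phi}-(i), $F$ and $F_y$ differ by $\cO(z^{J+1})$ from the Taylor polynomials of total degree $J$ of $\hat F$ and $\hat F_y$. The linear part of $\hat F(x,y)$ is $x$, so $F=z+\cO(z^2)$ and $F_y=\cO(z)$. Rouch\'e's theorem now gives the unique zero, which is analytic in $z$ by the implicit function theorem. For negative $z$, it is real by uniqueness.

Let $G_J$ be the Taylor polynomial of degree $J$ of $\hat G$. Since $|F_y|\leq1/2$ on the disc, Proposition~\ref{func-eq} yields
\[
|G(z)-G_J(z)|\leq2|G_J(z)-F(z,G_J(z))|=\cO(|z|^{J+1}).
\]
This proves (i). For $z=x>0$, we have $|\arg u|\leq\pi/5$, so $H$ and $H_y$ are smaller than every power of $x$. The same argument therefore proves (ii).\qed

The following form of Cauchy's formula recovers a divergent expansion from the function.

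\begin{lmm}\label{disp}
Let $f$ be analytic at every nonzero point of the half-disc $|z|\leq r$, $\im z\geq0$. Assume that $f\approx\sum_kf_kz^k$ there, with real $f_k$, and put $f(z):=\overline{f(\bar z)}$ for $\im z<0$. Then, for $k\geq0$,
\begin{equation}\label{disp-coeff}
f_k=\frac1\pi\int_{-r}^r\frac{\im f(t)}{t^{k+1}}\dd t+\frac1{2\pi i}\oint_{|\zeta|=r}\frac{f(\zeta)}{\zeta^{k+1}}\dd\zeta.
\end{equation}
Moreover, for $K\geq0$ and non-real $z$ with $|z|<r$,
\begin{equation}\label{disp-rem}
f(z)-\sum_{k<K}f_kz^k=\frac{z^K}\pi\int_{-r}^r\frac{\im f(t)}{t^K(t-z)}\dd t+\frac{z^K}{2\pi i}\oint_{|\zeta|=r}\frac{f(\zeta)}{\zeta^K(\zeta-z)}\dd\zeta.
\end{equation}
\end{lmm}

\pf Adding the Cauchy integrals over the boundaries of the two half-discs gives (\ref{disp-rem}) for $K=0$. As the $f_k$ are real, $\im f(t)$ is smaller than every power of $t$ when $t\rightarrow0$ along the real axis. We may thus insert
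\[
\frac1{t-z}=\sum_{k<K}\frac{z^k}{t^{k+1}}+\frac{z^K}{t^K(t-z)}
\]
in both integrals. This gives (\ref{disp-rem}) with $f_k$ replaced by the right-hand side of (\ref{disp-coeff}). On the imaginary axis, the remainder is $\cO(z^K)$. So (\ref{disp-coeff}) follows from the uniqueness of asymptotic expansions.\qed

We apply this to $G$, which is real on the negative axis and satisfies $|G(z)|\leq3|z|/2$. For all small $r$ and all $n\geq1$, we obtain
\begin{equation}\label{GN-int}
\left|\frac{\GN_n}{n!}-\frac1\pi\int_0^r\frac{\im G(x)}{x^{n+1}}\dd x\right|\leq\frac32r^{1-n}.
\end{equation}

\section{Asymptotic Analysis of \texorpdfstring{$\mathbf{GN_n}$}{GNn}}\label{asymp}

By (\ref{GN-int}), it remains to find $\im G(x)$ for small $x>0$. We do this by solving $y=F_0+tH$ as a power series in $t$ and then setting $t=i$. The appropriate local variables are
\[
s:=\frac1{8x},\qquad y=y_0(x)+8x^2\tau,\qquad(|\tau|\leq1).
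\]
Define $\Phi(x,\tau)$ by
\begin{equation}\label{def-Phi}
\frac{(y-y_0)H(x,y)}{y-F_0(x,y)}=8x^2\,\kappa se^{-s}\,\Phi(x,\tau).
\end{equation}
By Lemma~\ref{solve}-(ii), $\Phi$ is analytic in $\tau$ on the closed unit disc. It is real for real $\tau$.

\begin{lmm}\label{Phi}
There are polynomials $q_k$ with rational coefficients such that, uniformly for $|\tau|\leq1$,
\[
\Phi(x,\tau)\approx e^\tau\Big(1+\sum_{k\geq1}q_k(\tau)x^k\Big).
\]
Moreover, $\Phi(x,0)\approx\hat A(x)$.
\end{lmm}

\pf From (\ref{H}),
\[
\Phi(x,\tau)=\frac yx\cdot\frac{\psi(8y/a^2)}{a^{3/2}}\cdot\frac{y-y_0}{y-F_0(x,y)}\cdot\exp\left(\frac1{8x}-\frac{a^2}{8y}-\frac58\right).
\]
By Lemmas~\ref{phi} and~\ref{solve}, each of the quantities $y/x$, $a$, $\psi(8y/a^2)$ and
\[
\frac{y-F_0(x,y)}{y-y_0}=1-\int_0^1\partial_yF_0(x,y_0+8x^2\tau v)\dd v
\]
has an expansion in powers of $x$ with constant term $1$ and coefficients in $\mathbb Q[\tau]$. More precisely, $y/x=1+(3+8\tau)x+\cO(x^2)$ and $a=1-x+\cO(x^2)$. So the argument of the exponential also has an expansion with coefficients in $\mathbb Q[\tau]$, and its constant term is $\tau$. This proves the first claim. The second follows by comparing with (\ref{def-A}), since $y_0\approx\hat G$.\qed

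By this lemma, we can define rational numbers $c_{m,k}$ by
\begin{equation}\label{def-cmk}
[\tau^{m-1}]\Phi(x,\tau)^m\approx\frac{m^{m-1}}{(m-1)!}\sum_{k\geq0}c_{m,k}\left(\frac{8x}m\right)^k.
\end{equation}
They satisfy $c_{m,0}=1$ and $c_{1,k}=c_k$. From now on, $r$ is so small that $|\Phi|\leq3$ and $3\kappa se^{-s}\leq1/4$ for $0<x\leq r$ and $|\tau|\leq1$.

\begin{lmm}\label{lagr}
For $0<x\leq r$, the numbers $\rho_m(x)$ are real and
\begin{equation}\label{rho-bound}
|\rho_m(x)|\leq\frac{(3\kappa se^{-s})^m}{8ms^2}.
\end{equation}
For $|t|\leq2$, the sum $y(t):=y_0+\sum_{m\geq1}\rho_m(x)t^m$ solves $y=F_0(x,y)+tH(x,y)$, and $y(i)=G(x)$. Moreover, for fixed $m$ and $K$,
\begin{equation}\label{rho-exp}
\rho_m(x)=\frac{\kappa^me^{-ms}}{8(m-1)!}\left(\sum_{k<K}c_{m,k}(ms)^{m-2-k}+\cO(s^{m-2-K})\right).
\end{equation}
\end{lmm}

\pf By (\ref{def-I}) and (\ref{def-Phi}),
\[
\rho_m(x)=\frac{8x^2}m(\kappa se^{-s})^m[\tau^{m-1}]\Phi(x,\tau)^m.
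\]
Since $8x^2=1/(8s^2)$, Cauchy's estimate gives (\ref{rho-bound}), and (\ref{def-cmk}) gives (\ref{rho-exp}).

The equation $y=F_0+tH$ is equivalent to $\tau=t\kappa se^{-s}\Phi(x,\tau)$. For $|t|\leq2$, the right-hand side has modulus at most $1/2$ on $|\tau|\leq1$. By Lagrange's theorem, there is exactly one root in the unit disc, and it corresponds to $y(t)$. For $t=i$, the equation is $y=F(x,y)$, so $y(i)=G(x)$ by the uniqueness in Lemma~\ref{solve}-(i).\qed

\noindent{\it Proof of Theorem~\ref{thm-main}.} Lemma~\ref{lagr} gives
\begin{equation}\label{ImG}
\im G(x)=\rho_1(x)-\rho_3(x)+\rho_5(x)-\cdots.
\end{equation}
By (\ref{rho-bound}), we have $\sum_{j\geq m}|\rho_j(x)|=\cO(s^{m-2}e^{-ms})$ for fixed $m$. The case $m=1$ allows us to insert (\ref{ImG}) into (\ref{GN-int}) and integrate termwise. This proves (i).

For (ii), write
\[
I_m(n)=\frac{8^n}\pi\int_{1/(8r)}^\infty\rho_m\left(\frac1{8s}\right)s^{n-1}\dd s
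\]
and insert (\ref{rho-exp}). Extending the resulting integrals to $(0,\infty)$ changes them by at most $e^{\cO(n)}$, which is absorbed by the error term. The expansion now follows from
\[
\int_0^\infty(ms)^{m-2-k}e^{-ms}s^{n-1}\dd s=m^{-n}(n+m-3-k)!.
\]
Integrating the bound for $\sum_{j\geq m}|\rho_j|$ in the same way gives the last claim.\qed

\noindent{\it Proof of Theorem~\ref{thm-exp}.} By Theorem~\ref{thm-main}, $\GN_n/n!=I_1(n)+\cO((8/3)^nn!)$. The first claim thus follows from the expansion of $I_1(n)$. For the second, multiply
\[
n!(n-2)!=2\pi n^{2n-1}e^{-2n}\left(1+\frac7{6n}+\frac{85}{72n^2}+\cO(n^{-3})\right)
\]
by $1+c_1/n+(2c_1+c_2)/n^2+\cO(n^{-3})$.\qed

\section{Optimal Truncation}\label{trunc}

In this section, we prove Theorem~\ref{thm-trunc} by applying Lemma~\ref{disp} once more, now to
\[
A(z):=\frac{e^{1/(8z)}}{\kappa z}\cdot\frac{H(z,G(z))}{1-F_y(z,G(z))},\qquad(0\leq\arg z\leq\pi).
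\]
By (\ref{H}), this is the expression (\ref{def-A}) with all hats removed. Hence, $A\approx\hat A$. Set
\[
\alpha:=\frac{2\sqrt2}\pi e^{5/8},\qquad\beta:=\frac{2\sqrt2}\pi e^{-5/8}.
\]

\begin{lmm}\label{A-jumps}
For $0<x\leq r$ and $s=1/(8x)$,
\begin{align}
\im G(x)&=\kappa xe^{-s}\re A(x)+\cO(se^{-3s}),\label{A1}\\
\im A(x)&=\pi\alpha se^{-s}+\cO(e^{-s}),\label{A2}\\
\im A(-x)&=-\pi\beta se^{-s}+\cO(e^{-s}).\label{A3}
\end{align}
\end{lmm}

\pf Differentiating the equation for $y(t)$ at $t=i$ gives $y'(i)=H/(1-F_y)$, evaluated at $(x,G(x))$. So, by (\ref{rho-bound}),
\[
\kappa xe^{-s}A(x)=y'(i)=\rho_1(x)+2i\rho_2(x)+\cO(se^{-3s}).
\]
The real part and (\ref{ImG}) give (\ref{A1}). The imaginary part gives (\ref{A2}), because $\rho_2(x)=\frac18\kappa^2e^{-2s}(1+\cO(1/s))$ by (\ref{rho-exp}).

For $z=-x$, the number $u=8G/a^2$ is negative, and $v:=|u|$ satisfies $1/v=s+5/8+\cO(1/s)$. Apart from $\psi(u)$, the factors of $A$ displayed in (\ref{def-A}) are real and equal to $1+\cO(1/s)$. By (\ref{jump}) and (\ref{real-parts}),
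\[
\im\psi(u)=-16\im\varphi'(e^{2\pi i}v)=-16\eta'(v)=-2\sqrt2\,v^{-1}e^{-1/v}(1+\cO(v)).
\]
This proves (\ref{A3}).\qed

\noindent{\it Proof of Theorem~\ref{thm-trunc}.} Let $w_0:=1/(8r)$. Put $b_\pm(w):=\pm\pi^{-1}\im A(\pm1/(8w))$ for $w\geq w_0$, and $b_\pm(w):=0$ for $0<w<w_0$. By Lemma~\ref{A-jumps}, for all $w>0$,
\begin{equation}\label{b}
b_+(w)=\alpha we^{-w}+\cO(e^{-w}),\qquad b_-(w)=\beta we^{-w}+\cO(e^{-w}).
\end{equation}

(i) By (\ref{disp-coeff}) and (\ref{b}),
\[
c_k=\int_0^\infty\big(b_+(w)+(-1)^kb_-(w)\big)w^{k-1}\dd w+\cO(w_0^k)=k!\big(\alpha+(-1)^k\beta\big)+\cO((k-1)!).
\]

(ii) First, let $K=\lfloor(n-1)/2\rfloor$ and $L:=n-1-K\in\{K,K+1\}$. We call a term {\it negligible} if it is $\cO(K!(L-1)!/\sqrt n)$ or, equivalently, $\cO(2^{-n}(n-2)!)$. By (\ref{A1}) and (\ref{GN-int}) with $r/2$ in place of $r$,
\begin{equation}\label{GN-A}
\frac{8\pi}\kappa\cdot\frac{\GN_n}{8^nn!}=\int_{2w_0}^\infty s^{n-2}e^{-s}\re A\left(\frac1{8s}\right)\dd s+\cO(3^{-n}n!),
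\end{equation}
where the error is negligible. In (\ref{disp-rem}), let $z$ tend to $1/(8s)$ from above and take real parts. Uniformly for $s\geq2w_0$, this gives
\begin{align*}
\re A\left(\frac1{8s}\right)=\sum_{k<K}\frac{c_k}{s^k}&+s^{1-K}\,\mathrm{p.v.}\!\int_0^\infty\frac{b_+(w)w^{K-1}}{s-w}\dd w\\
&+(-1)^Ks^{1-K}\int_0^\infty\frac{b_-(w)w^{K-1}}{s+w}\dd w+\cO\big((w_0/s)^K\big).
\end{align*}
We insert this into (\ref{GN-A}). By (i), the sum and the $\cO$-term together contribute $\sum_{k<K}c_k(n-2-k)!$ up to an error of at most $e^{\cO(n)}K!$, which is negligible.

For the two integrals, consider the bilinear forms
\[
\Lambda_+(f,g):=\int_0^\infty f(s)\,\mathrm{p.v.}\!\int_0^\infty\frac{g(w)}{s-w}\dd w\dd s,\qquad\Lambda_-(f,g):=\int_0^\infty\!\!\int_0^\infty\frac{f(s)g(w)}{s+w}\dd w\dd s.
\]
Both are bounded by $\pi\|f\|_2\|g\|_2$, by the $L^2$ theory of the Hilbert transform and by Hilbert's inequality, and $\Lambda_+$ is antisymmetric. Let $h_j(s):=s^je^{-s}$, so that $\|h_j\|_2=\Theta(j!\,j^{-1/4})$. Apart from the sign $(-1)^K$, the two contributions are $\Lambda_\pm(h_L\mathbf 1_{s\geq2w_0},b_\pm w^{K-1})$. Dropping the indicator changes the first argument by at most $e^{\cO(n)}$ in norm. By (\ref{b}), the second argument differs from $\alpha h_K$, respectively $\beta h_K$, by $\cO(h_{K-1})$. Both changes are negligible, since $\|h_L\|_2\|h_{K-1}\|_2$ is. Hence, up to negligible terms,
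\[
(n-2)!\,R_{n,K}=\alpha\Lambda_+(h_L,h_K)+(-1)^K\beta\Lambda_-(h_L,h_K).
\]

Now, $\Lambda_+(h_K,h_K)=0$ and
\[
2\Lambda_+(h_{K+1},h_K)=\Lambda_+(h_{K+1},h_K)-\Lambda_+(h_K,h_{K+1})=K!^2.
\]
So, for both values of $L$, we have $\Lambda_+(h_L,h_K)=\frac12(L-K)K!(L-1)!$. Moreover, the beta integral gives $\Lambda_-(h_L,h_K)=L!K!/n$. Altogether,
\begin{equation}\label{R}
R_{n,K}=\frac12\binom{n-2}K^{-1}\left((n-2K-1)\alpha+(-1)^K\beta+\cO(n^{-1/2})\right).
\end{equation}
By definition,
\begin{equation}\label{R-diff}
R_{n,K}-R_{n,K+1}=\frac{c_K}{K!}\binom{n-2}K^{-1},\qquad(0\leq K\leq n-2).
\end{equation}
Together with (i), this extends (\ref{R}) to all $K=n/2+\cO(1)$. Stirling's formula then gives (ii).

(iii) Since $\alpha>\beta$, there is a $k_0$ with $c_k>0$ for $k\geq k_0$. By (\ref{R-diff}), $R_{n,K}$ decreases in $K$ for $K\geq k_0$. Let $K_0:=\lfloor(n-1)/2\rfloor$. By (ii), the values at $K_0-1$, $K_0$ and $K_0+1$ all have exact order $\sqrt n\,2^{-n}$, and for large $n$ the first is positive and the last is negative. So the minimum of $|R_{n,K}|$ over $K\geq k_0$ is attained at one of them. For $K<k_0$, Theorem~\ref{thm-exp} gives $|R_{n,K}|=\Theta(n^{-k})$, where $k\leq k_0$ is the least index with $k\geq K$ and $c_k\neq0$.\qed

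\section{Sharpness of the Error Term}\label{sing}

We will deduce Theorem~\ref{thm-sharp} from the fact that $G$ has singularities off the positive axis, arbitrarily far from the origin. To reach them, we first follow $G$ along the negative axis. For $a,p>0$, set
\[
W(a,p):=\sqrt a\,\varphi(-8p/a^2)=\E(a+2i\sqrt p\,Z)^{1/2}.
\]

\begin{lmm}\label{neg-axis}
For every $p>0$, the equation $W(a,p)=1+p$ has exactly one positive solution $a$. The function $G$ continues analytically along the whole negative axis, and with this $a$,
\begin{equation}\label{param}
G(z)=-p\qquad\text{for}\qquad z=-p+\frac{\sqrt{1+2p}-a}2.
\end{equation}
\end{lmm}

\pf We have $W_a=\frac12\E\re(a+2i\sqrt p\,Z)^{-1/2}>0$, and $W\rightarrow\infty$ as $a\rightarrow\infty$. Also, by Lemma~\ref{phi}-(ii),
\[
0<W_p=\tfrac12a^{-3/2}\psi(8p/a^2)\leq\tfrac12a^{-3/2}.
\]
In particular, $W(1,p)\leq1+p/2$. So the solution exists, is unique, exceeds $1$, and is analytic in $p$. Its derivative $(1-W_p)/W_a$ is positive. Thus, the function $z$ in (\ref{param}) satisfies $\mathrm dz/\mathrm dp<-1/2$.

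For small negative $z$, the equation $G=F(z,G)$ says that $p=-G(z)$ and $a=a(z,-p)$ satisfy $W(a,p)=1+p$. So (\ref{param}) holds for small $p$. Consequently, $p\mapsto z$ maps $(0,\infty)$ bijectively onto the negative axis, and its analytic inverse gives the continuation.\qed

\begin{pro}\label{paths}
For every $B>0$, there is a path in $\{|z|>B\}\setminus[0,\infty)$ which starts on the negative axis and along which $G$ cannot be continued analytically.
\end{pro}

\pf We extend the parametrization (\ref{param}) to a complex region and find critical points of $z$ there. For a large constant $M$, let $\Omega$ be the open set of all $\xi$ with
\[
|\xi|>M,\qquad-\frac\pi{12}<\arg\xi<\frac{7\pi}{12},\qquad\text{and}\qquad\re\xi^3<100\ \text{ if }\arg\xi\geq\frac\pi3.
\]
Put $u:=8e^{\pi i}\xi^{-3}$, so that $e^{-1/u}=e^{\xi^3/8}$. If $\arg\xi\leq\pi/3$, then $0\leq\arg u<5\pi/4$ and Lemma~\ref{phi}-(i) applies. If $\arg\xi\geq\pi/3$, then $-3\pi/4<\arg u\leq0$, and we continue $\varphi$ by means of $\varphi(u)=\varphi(e^{2\pi i}u)-2i\eta(u)$; here, $e^{-1/u}$ is bounded. Writing $\varphi=\varphi(u)$, we get throughout $\Omega$
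\[
\varphi=1+\cO(\xi^{-3}),\qquad D:=\frac\xi\varphi\frac{\mathrm d\varphi}{\mathrm d\xi}=-\frac{3u\varphi'(u)}{\varphi(u)}=\cO(1).
\]
More precisely,
\begin{equation}\label{D}
D=\frac{3i}{2\sqrt2}e^{\xi^3/8}+\cO(\xi^{-3}),\qquad(\arg\xi\geq\pi/3).
\end{equation}

The map $p\mapsto p(1+1/p)^{4/3}=p+4/3+\cO(1/p)$ is conformal near infinity. We can therefore define analytic functions $p$, $a$ and $z$ on $\Omega$ by
\[
p(1+1/p)^{4/3}=\xi\varphi^{4/3},\qquad a:=\frac{(1+p)^2}{\varphi^2},\qquad z:=-p+\frac{\sqrt{1+2p}-a}2.
\]
Then, $-8p/a^2=u$. For real $\xi$, this shows that $W(a,p)=1+p$. So Lemma~\ref{neg-axis} gives
\begin{equation}\label{identity}
G(z(\xi))=-p(\xi),\qquad(\xi>M).
\end{equation}
From the definitions, as $\xi\rightarrow\infty$ in $\Omega$,
\begin{align}
p&=\xi-\frac43+\cO(\xi^{-1}),&z&=-\frac12\Big(\xi+\frac23\Big)^2+\cO(|\xi|^{1/2}),\label{pz}\\
p'&=1+\frac43D+\cO(\xi^{-2}),&z'&=-\xi\Big(1+\frac D3\Big)+\cO(1).\label{pz-der}
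\end{align}

For large integers $j$, let $\lambda_j:=\log(2\sqrt2)+i(\pi/2-2\pi j)$. For $|\lambda|\leq1$, consider $\xi=2(\lambda_j+\lambda)^{1/3}$, where the root has argument close to $\pi/2$. These points lie in $\Omega$. By (\ref{D}) and (\ref{pz-der}), $-z'/\xi$ tends to $1-e^\lambda$ as $j\rightarrow\infty$, uniformly in $\lambda$. Hurwitz's theorem thus yields points $\xi_j\rightarrow\infty$ with
\[
z'(\xi_j)=0,\qquad D(\xi_j)\rightarrow-3,\qquad p'(\xi_j)\rightarrow-3,\qquad\arg\xi_j=\frac\pi2+\cO(|\xi_j|^{-3}).
\]

The circular arc from $|\xi_j|$ to $\xi_j$ lies in $\Omega$, because $\re\xi^3$ increases along it once $\arg\xi\geq\pi/3$. On this arc, $\re\xi\geq-o(1)$. Let $j$ be large. By (\ref{pz}), we have $|z|>B$ on the arc and $\re z<0$ for $\arg\xi\leq\pi/6$. For $\arg\xi\geq\pi/6$, we have
\[
\im z=-\Big(\re\xi+\frac23\Big)\im\xi+\cO(|\xi|^{1/2})<0.
\]
So the image of the arc is a path in the required region. If $G$ could be continued along it, then (\ref{identity}) would persist along the arc. Differentiating at $\xi_j$ would give $p'(\xi_j)=0$, a contradiction.\qed

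We also need a classical uniqueness result; see Chapter~4 of \cite{Ba}. An expansion $f\approx\sum_kf_kz^k$ in a bounded sector is called {\it Gevrey} if there is a constant $C$ with $|f(z)-\sum_{k<K}f_kz^k|\leq C^{K+1}K!|z|^K$ for all $K$. This property is preserved under sums, multiplication by polynomials, and (in a slightly smaller sector) differentiation. {\it Watson's theorem} states that two analytic functions with the same Gevrey expansion in a sector of opening greater than $\pi$ are equal.

\medskip\noindent{\it Proof of Theorem~\ref{thm-sharp}.} Let $S$ be the sector $|\arg z-\pi|\leq3\pi/4$, $0<|z|\leq r/2$. For $z\in S$ and $t>0$, we have $|t-z|\geq t/\sqrt2$ and $|1-zt|\geq1/\sqrt2$. Recall that $\im G(t)=\cO(te^{-1/(8t)})$ for $t>0$ and $\im G(t)=0$ for $t<0$. Hence, (\ref{disp-rem}) shows that the expansion $G\approx\hat G$ is Gevrey in $S$.

(i) Fix a path as in Proposition~\ref{paths}. Choose $0<\varepsilon<1/r$ so that this path lies in $|z|<1/\varepsilon$. Suppose that $e_n:=\GN_n/n!-\int t^n\dd\mu(t)=\cO(\varepsilon^n)$. Then,
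\[
\tilde G(z):=\int\frac{zt}{1-zt}\dd\mu(t)+\sum_{n\geq1}e_nz^n
\]
is analytic in $\{|z|<1/\varepsilon\}\setminus[0,\infty)$. Since $\int t^K\dd|\mu|(t)=\cO(\delta^{-K}K!)$, it has the Gevrey expansion $\hat G$ in $S$. By Watson's theorem, $\tilde G=G$ in $S$. So $\tilde G$ continues $G$ along the negative axis and then along the path, a contradiction.

(ii) A recurrence for $\GN_n$ gives one for $\GN_n/n!$. So there would be a nonzero linear differential operator $\mathcal L$ with polynomial coefficients such that $\mathcal L\hat G=0$. Then, $\mathcal LG$ has the Gevrey expansion $0$, and Watson's theorem gives $\mathcal LG=0$. This identity persists along the negative axis. From there, $G$ can be continued along every path that avoids the finitely many zeros of the leading coefficient of $\mathcal L$. This contradicts Proposition~\ref{paths} for large $B$.\qed

\section{Conclusion}\label{con}

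We have refined the first-order result (\ref{fyz}) to a formula for $\GN_n$ with additive error $\cO(C^nn!)$. It contains all corrections that are polynomially or exponentially small relative to the main term. Two questions remain open.

First, we have not determined the best constant $C$. By Theorems~\ref{thm-main} and~\ref{thm-sharp}, the infimum of the constants attainable by moment formulas is positive and finite. Its value should be governed by the singularity of $G$ off the positive axis that is nearest to the origin, whereas Section~\ref{sing} only locates distant singularities.

Second, the term $I_m(n)$ arises here from the $m$-th order of a Lagrange expansion. We do not know whether the terms with $m\geq3$ have a combinatorial meaning, for instance as an inclusion--exclusion over networks with $m$ large one-component parts.

\begin{thebibliography}{99}
\bibitem{Ba} W. Balser (2000). {\it Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations}, Springer, New York.

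\bibitem{BeWu} C. M. Bender and T. T. Wu (1973). Anharmonic oscillator. II. A study of perturbation theory in large order, {\it Phys. Rev. D}, {\bf 7}, 1620--1636.

\bibitem{BeRi} E. A. Bender and L. B. Richmond (1984). An asymptotic expansion for the coefficients of some power series II: Lagrange inversion, {\it Discrete Math.}, {\bf 50}, 135--141.

\bibitem{BeHo} M. V. Berry and C. J. Howls (1991). Hyperasymptotics for integrals with saddles, {\it Proc. Roy. Soc. London Ser. A}, {\bf 434}, 657--675.

\bibitem{Bo} M. Borinsky (2018). Generating asymptotics for factorially divergent sequences, {\it Electron. J. Combin.}, {\bf 25:4}, Paper 4.1.

\bibitem{BoDu} M. Borinsky and G. V. Dunne (2020). Non-perturbative completion of Hopf-algebraic Dyson--Schwinger equations, {\it Nuclear Phys. B}, {\bf 957}, 115096.

\bibitem{ChFu} Y.-S. Chang and M. Fuchs (2024). Counting phylogenetic networks with few reticulation vertices: galled and reticulation-visible networks, {\it Bull. Math. Biol.}, {\bf 86}, Article 76.

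\bibitem{FuYuZh} M. Fuchs, G.-R. Yu, and L. Zhang (2022). Asymptotic enumeration and distributional properties of galled networks, {\it J. Combin. Theory Ser. A}, {\bf 189}, 105599.

\bibitem{FuYu} M. Fuchs and H. Yu (2026). A cube-root phase transition in tree-child networks and the enumeration threshold for galled networks, arXiv:2608.20860.

\bibitem{Ge} I. M. Gessel (2015). Counting tanglegrams with species, arXiv:1509.03867.

\bibitem{GuRaZh} A. D. M. Gunawan, J. Rathin, and L. Zhang (2020). Counting and enumerating galled networks, {\it Discrete Appl. Math.}, {\bf 283}, 644--654.

\bibitem{MaSt} V. J. Maci\'a and B. Stufler (2026). Full asymptotic enumeration of tree-child networks via an Airy semigroup, arXiv:2612.06641.

\bibitem{DiSeWe} C. McDiarmid, C. Semple, and D. Welsh (2015). Counting phylogenetic networks, {\it Ann. Comb.}, {\bf 19}, 205--224.

\bibitem{Zh} L. Zhang (2026). Counting doubly labelled trees and one-component networks, arXiv:2611.16186.
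\end{thebibliography}

\end{document}
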